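# Quasi-dilaton non-linear massive gravity: Stable self-acceleration and a complete subluminal bounce

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain necessary and sufficient conditions for the absence of ghost and gradient instabilities on flat FLRW backgrounds of the original quasi-dilaton massive gravity, with matter and away from fixed points. They exclude the previously found late-time attractors, bounces and cycles, and they impose an upper bound on the matter density. The theory nevertheless has healthy cosmologies, in the usually discarded range $\omega>6$ of the kinetic coupling. We determine exactly when its de Sitter attractor is stable there, and show that inhomogeneities of every wavelength then decay. For an open set of parameters we construct geodesically complete flat bounces with ordinary matter, which end on this attractor and are free of ghost and gradient instabilities at all times. We also find the exact condition under which none of their modes is superluminal. No new operator and no bare cosmological constant is required.

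## I. Introduction

The linear theory of a massive graviton is due to Fierz and Pauli [1]. Its generic non-linear completion contains the Boulware-Deser ghost [2], which is absent for the potential of de Rham, Gabadadze and Tolley [3]. That theory has no flat FLRW solutions [4], but they reappear once a quasi-dilaton is added [5].

Gannouji, Hossain, Sami and Saridakis [6] studied the resulting background dynamics. For $\omega<6$ they found de Sitter attractors, bounces and cyclic solutions. Their analysis was refined in [7]. The de Sitter solutions were, however, shown to have a scalar ghost [8,9].

Later work therefore changed the theory. It introduced a new fiducial metric [10], which generically brings back the Boulware-Deser mode [11], a new kinetic term [12], or Lorentz-violating constraints [13]. A stable vacuum solution was found in an extension with no canonical kinetic term [14]. Stable and subluminal self-acceleration with a quasi-dilaton is also known in the decoupling limit [15]. The original theory is generally regarded as having no stable self-accelerating FLRW solution [10,14].

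Two earlier results are closest to ours. First, the kinetic determinant of [8,9] changes sign at $\omega=6$, although both papers impose $\omega<6$ on the background. Second, for mass-varying gravity without matter, Eq. (91) of [8] reduces at short wavelengths to the scalar no-ghost condition found below. We extend that condition to backgrounds with matter and through $H=0$, and we supply the scalar gradient condition. To our knowledge, the gradient condition and the stable solutions that follow from it are new.

Bouncing backgrounds are known in other massive gravity models [16]. Stability at all times is a strong requirement: under standard asymptotic assumptions it is impossible for flat Horndeski bounces [17]. It can be achieved beyond Horndeski by designing free functions [18,19], but in [19] superluminality returns when nearly luminal matter is added. The bounce found here needs no free function, and it remains subluminal with such matter.

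Section II presents the model. Section III derives the stability conditions and their general consequences. Section IV treats the de Sitter attractor and the bounce, Section V locates them in the parameter space of [6], and Section VI concludes. The action is expanded in the Appendix.

## II. The model and its cosmology

### A. The action

We set $M_{Pl}=1$ and write

$$
\mathcal S=\int d^4x\sqrt{-g}\Big[\frac R2-\frac\omega2(\partial\sigma)^2-\sum_{j=0}^4\beta_j\,e_j(\mathbb S)\Big]+\mathcal S_m ,\qquad \mathbb S=e^{\sigma}\sqrt{g^{-1}f}. \tag{1}
$$

Here $f_{\mu\nu}=\eta_{ab}\partial_\mu\phi^a\partial_\nu\phi^b$, and the $e_j$ are the elementary symmetric polynomials. We keep the $\beta_j$ arbitrary until Section V. The model of [5,6] has

$$
\begin{gathered}
\beta_0=-3m^2(2+\alpha_3+\alpha_4),\qquad \beta_1=3m^2(1+\tfrac34\alpha_3+\alpha_4),\\
\beta_2=-m^2(1+\tfrac32\alpha_3+3\alpha_4),\qquad \beta_3=3m^2(\tfrac14\alpha_3+\alpha_4),\qquad \beta_4=-3m^2\alpha_4 .
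\end{gathered}\tag{2}
$$

Matter is an irrotational fluid with a smooth equation of state $p(\rho)$, enthalpy $h=\rho+p>0$ and $c_s^2=dp/d\rho>0$. This includes dust and radiation treated as a single fluid. For several fluids, each fluid term below is replaced by a sum.

### B. Background equations

We take $ds^2=-dt^2+a^2d\mathbf x^2$, $\phi^0=T(t)$ and $\phi^i=x^i$. The eigenvalues of $\mathbb S$ are $(r\xi,\xi,\xi,\xi)$, where $\xi=e^\sigma/a$ and $r=a\dot T>0$. Define

$$
\begin{aligned}
U&=\beta_0+3\beta_1\xi+3\beta_2\xi^2+\beta_3\xi^3, & \mu&=\beta_1\xi+2\beta_2\xi^2+\beta_3\xi^3,\\
F&=\beta_1\xi+3\beta_2\xi^2+3\beta_3\xi^3+\beta_4\xi^4, & \nu&=\beta_2\xi^2+\beta_3\xi^3,
\end{aligned}\tag{3}
$$

and $Q=F-\mu$. In the notation of [6], $U=-3m^2G_1$ and $F=3m^2G_2$. A subscript $\sigma$ stands for $\xi\,d/d\xi$, so that

$$
U_\sigma=3\mu,\qquad F_\sigma=4F-3\mu,\qquad \mu_\sigma=\mu+2\nu .
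$$

With the lapse $N$ restored, the mass term is $-a^3NU-a^4\dot TF$. Varying $N$, $T$, $a$ and $\sigma$ gives

$$
3H^2=\tfrac\omega2\dot\sigma^2+U+\rho,\qquad a^4F=C, \tag{4}
$$

$$
2\dot H=\mu(r-1)-\omega\dot\sigma^2-h,\qquad \omega(\ddot\sigma+3H\dot\sigma)=-3\mu-rF_\sigma, \tag{5}
$$

where $C$ is a constant. Wherever $\dot\sigma\ne0$, the last equation follows from the others and $\dot\rho=-3Hh$. Differentiating $a^4F=C$ yields

$$
F_\sigma\dot\sigma=-3\mu H . \tag{6}
$$

For $\mu\neq0$ we introduce

$$
m_T^2=\mu+(r-1)\nu,\qquad \Gamma=\mu_\sigma+rQ_\sigma,\qquad \kappa=4H+\frac{\dot\mu}{\mu},\qquad \Theta=\mu-2H\kappa . \tag{7}
$$

They satisfy

$$
\Gamma+2m_T^2=3\mu+4rQ,\qquad \Gamma\dot\sigma+2Hm_T^2=\mu\,[(1-r)\kappa-H]. \tag{8}
$$

The first identity is algebraic. The second follows from it, using $\Gamma(\dot\sigma-H)=\dot\mu+r\dot Q$ and $\dot Q+4HQ=-\mu\kappa$.

## III. Dynamical behavior of the perturbations

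We call a background *stable* at a given time if its kinetic and gradient terms are positive definite in the tensor, vector and scalar sectors. We write $q=k/a$, with $k\neq0$.

### A. Stability analysis

The tensor and vector Lagrangians have the form found in [8], and are derived for our backgrounds in the Appendix:

$$
\mathcal L_T=\frac{a^3}{8}\big[\dot\gamma_{ij}^2-(q^2+m_T^2)\gamma_{ij}^2\big],\qquad
\mathcal L_V=\frac{a^3k^2}{4}\Big[\frac{\dot E_i^2}{1+(1+r)q^2/(2\mu)}-m_T^2E_i^2\Big]. \tag{9}
$$

These sectors are stable exactly when $\mu>0$ and $m_T^2>0$. Their speeds are $c_T^2=1$ and $c_V^2=(1+r)m_T^2/(2\mu)$.

A scalar mode can be taken to depend on a single coordinate $x$, and a prime denotes $\partial_x$. We use the spatial gauge freedom to write

$$
\begin{gathered}
ds^2=-(1+\Phi)^2dt^2+a^2e^{2\psi}\big[(dx+B\,dt)^2+d\mathbf x_\perp^2\big],\\
\delta\phi^0=\tau/a,\qquad \delta\phi^1=\zeta,\qquad \delta\sigma=s .
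\end{gathered}
$$

The fluid potential $\varphi$ has perturbation $\dot\varphi\chi$. We abbreviate

$$
\begin{gathered}
z=\zeta',\qquad \delta=s-\psi,\qquad \Pi=\dot\psi-H\Phi,\qquad \hat\chi=\dot\chi-3Hc_s^2\chi,\\
\Delta=F_\sigma s+3\mu\psi,\qquad \Sigma=\Gamma s+2m_T^2\psi,\qquad J=\omega\dot\sigma s+h\chi,\qquad w=\tau'/a+a(\dot\zeta-B).
\end{gathered}
$$

The quadratic Lagrangian, obtained in the Appendix, is

$$
\begin{aligned}
\frac{\mathcal L_S}{a^3}={}&-3\Pi^2+\frac\omega2(\dot s-\dot\sigma\Phi)^2+\frac{h}{2c_s^2}(\hat\chi-\Phi)^2+\tau(\dot\Delta+4H\Delta)\\
&+q^2\Big(\psi^2+2\Phi\psi-\frac\omega2s^2-\frac h2\chi^2\Big)+3\psi(\omega\dot\sigma\dot s+h\hat\chi)-3\mu\Phi\delta+\mathcal P\\
&+B'(2\Pi+J-\mu\tau)-z\,[\mu(\Phi+\kappa\tau)+\Sigma]+\frac{\mu w^2}{2(1+r)},
\end{aligned}\tag{10}
$$

where

$$
\mathcal P=\big[\tfrac92\mu(r-1)-8rF\big]\psi^2-(9\mu+4rF_\sigma)\psi\delta-\tfrac12(3\mu_\sigma+rF_{\sigma\sigma})\delta^2 .
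$$

**Choice of slicing.** The usual flat slicing is singular at a bounce, so we use another one. We replace the last term of (10) by $\mu[vw-(1+r)v^2/2]$, with an auxiliary field $v$. A time translation by $u(t,x)$ shifts $\tau$ by $ru$ and $B$ by $-u'/a^2$. It therefore shifts $w$ by $(1+r)u'/a$, and $v$ by $u'/a$.

The condition $v=0$ thus fixes $u$ completely on every background. No time derivative of $u$ is involved, so the Noether identity gives the $v$ equation from the remaining ones. We may consequently set $v=0$ in the action.

In this gauge $z$ and $B'$ are Lagrange multipliers. Their constraints give

$$
\Theta\,\Phi=-\Sigma-\kappa(2\dot\psi+J),\qquad \mu\tau=2\Pi+J, \tag{11}
$$

in which $k$ does not appear. The multipliers are recovered from the $\Phi$ and $\tau$ equations, a linear system with determinant $\mu\Theta$. The reduction is therefore regular whenever $\mu\Theta\ne0$. This includes a bounce, where $\Theta=\mu$.

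**Kinetic terms.** Introduce $(\pi,S,X)$ through

$$
\psi=\tfrac12\Theta\pi,\qquad s=S-\kappa\dot\sigma\pi,\qquad \chi=X-\kappa\pi .
$$

Equations (6) and (8) give

$$
\Delta=F_\sigma S+\tfrac32\mu^2\pi,\qquad \Sigma=\Gamma S+\mu\big[m_T^2+(r-1)\kappa^2+H\kappa\big]\pi . \tag{12}
$$

Up to terms with no derivative of a perturbation, (11) implies

$$
\Phi\simeq-\kappa\dot\pi,\qquad \tau\simeq\dot\pi,\qquad \Pi\simeq\tfrac12\mu\dot\pi,\qquad \dot s-\dot\sigma\Phi\simeq\dot S,\qquad \hat\chi-\Phi\simeq\dot X .
$$

The terms quadratic in velocities are therefore

$$
\mathcal K=\frac\omega2\dot S^2+F_\sigma\dot S\dot\pi+\frac34\mu^2\dot\pi^2+\frac{h}{2c_s^2}\dot X^2 . \tag{13}
$$

**Gradient terms.** All dependence on $k$ lies in the $q^2$ bracket of (10). By (11),

$$
2\Phi\psi=-\pi\big[\Sigma+\kappa\,\partial_t(\Theta\pi)+\kappa J\big].
$$

We integrate by parts with the weight $a^3q^2=ak^2$. The bracket becomes

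$$
-\frac\omega2S^2-\frac h2X^2-\pi\Sigma+\Big[\frac{\Theta^2}{4}+\frac{H\kappa\Theta+\dot\kappa\Theta-\kappa\dot\Theta}{2}+\frac{(\omega\dot\sigma^2+h)\kappa^2}{2}\Big]\pi^2 .
$$

From (7) we have $\Theta^2+2H\kappa\Theta=\mu\Theta$ and

$$
\dot\kappa\Theta-\kappa\dot\Theta=\mu\dot\kappa-\mu\kappa(\kappa-4H)+2\dot H\kappa^2 .
$$

Using also (5) and (12), we find that the bracket equals $-\mathcal G$, with

$$
\mathcal G=\frac\omega2S^2+\Gamma S\pi+G\pi^2+\frac h2X^2,\qquad
G=\mu\Big[m_T^2-\frac\mu4+\frac{r\kappa^2-H\kappa-\dot\kappa}{2}\Big]. \tag{14}
$$

Thus $\mathcal L_S=a^3(\mathcal K-q^2\mathcal G+\dots)$, where the omitted terms are independent of $k$ and contain at most one time derivative. We have made no short-wavelength approximation. Requiring (13) and (14) to be positive gives our first result.

**Result 1.** *At any time at which $\mu\Theta\ne0$, a flat FLRW solution is stable if and only if*

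$$
\mu>0,\qquad m_T^2>0,\qquad 3\omega\mu^2>2F_\sigma^2,\qquad 2\omega G>\Gamma^2 . \tag{15}
$$

The restriction $\Theta\neq0$ is mild. For the matter of [6], namely $\rho=\rho_{m0}a^{-3}+\rho_{r0}a^{-4}$ with $\rho_{m0}>0$, $\Theta$ cannot vanish on an interval where $\mu\neq0$. Suppose it did, so that $H\ne0$ there.

- If $C=0$, then $\xi$ and $H^2=\mu/8$ are constant. By (4), $\rho$ is constant, which is false.
- If $C\ne0$, then $\Theta=0$ and (6) make $H^2$ a rational function of $\xi$. By (4), so is $a^{-3}=(F/C)^{3/4}$. This forces $F\propto\xi^4$, and hence $\mu=0$.

### B. Physical implications

Combining (4) and (6) gives

$$
\rho+U=-\frac{3\omega\mu^2-2F_\sigma^2}{6\mu^2}\,\dot\sigma^2,\qquad
\Omega_\sigma\equiv\frac{\omega\dot\sigma^2}{6H^2}=\frac{3\omega\mu^2}{2F_\sigma^2}\quad(H\ne0). \tag{16}
$$

The scalar no-ghost condition is therefore $\Omega_\sigma>1$, whatever the matter content. The Friedmann equation of [6] has the denominator $1-\Omega_\sigma$, and its zeros are precisely where a scalar kinetic eigenvalue changes sign.

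Every orbit with $\Omega_\sigma<1$ has a ghost. In the notation of [6], this covers the approach to the attractor $B$ for $\omega<2/3$, the approach to $D$ and $G_\pm$ for $\omega<6$, and the bounce and turnaround constructed there.

A stable solution must also have $\rho\le-U$ and $\mu>0$. Since $U$ is a polynomial with $U_\sigma=3\mu$, it is bounded below on the set where $\xi>0$ and $\mu>0$.

**Result 2.** *A stable solution obeys*

$$
\rho\le\rho_*\equiv-\inf\{U(\xi):\ \xi>0,\ \mu(\xi)>0\}<\infty . \tag{17}
$$

*In particular, no choice of couplings gives a stable flat FLRW solution that starts from infinite matter density.*

We next consider the propagation speeds. On a stable background the squared scalar speeds are the eigenvalues of the matrix of $\mathcal G$ relative to that of $\mathcal K$. One of them is $c_s^2$. The other two are at most unity exactly when the difference of the two matrices, $\mathcal K-\mathcal G$, is non-negative in the $(S,\pi)$ block.

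The $SS$ entry of this difference vanishes, so its off-diagonal entry must vanish too. Since $F_\sigma-\Gamma=(1-r)Q_\sigma$, these two modes are not superluminal if and only if

$$
(r-1)Q_\sigma=0,\qquad G\le\tfrac34\mu^2 . \tag{18}
$$

## IV. Cosmological evolution

Let $\xi_0>0$ be a root of $F$ with $\mu\ne0$. In this section $U$, $\mu$ and $\nu$ are evaluated at $\xi_0$ unless stated otherwise. On the solutions with $\xi\equiv\xi_0$ we have

$$
C=0,\qquad \dot\sigma=H,\qquad F_\sigma=-3\mu,\qquad \kappa=4H,\qquad \Theta=\mu-8H^2 .
$$

The third condition in (15) becomes $\omega>6$. With $\eta=r-1$, the background equations are

$$
H^2=-\frac{2(U+\rho)}{\omega-6},\qquad \dot H=\frac{3h}{\omega-6},\qquad \mu\eta=\frac\omega3(\dot H+3H^2). \tag{19}
$$

For $\omega>6$, de Sitter space is thus supported by a negative $U$. Its Hubble rate is given by $H_*^2=-2U/(\omega-6)$.

### A. Late-time acceleration

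Set $\rho=0$ and $H=H_*>0$, so that $\mu\eta=\omega H^2$, and assume $\mu\ne8H_*^2$. The constraints and the potential term read

$$
\mu\tau=2\Pi+\omega Hs,\qquad \mu\Phi=\mu s+2m_T^2\delta-8H\Pi, \tag{20}
$$

$$
\mathcal P=\tfrac92\omega H^2\psi^2+(3\mu+12\omega H^2)\psi\delta+\big(3\mu+3m_T^2+\tfrac{15}2\omega H^2\big)\delta^2 .
$$

It follows that

$$
\Theta\Pi=\mu(\dot\psi-H\psi)-(\mu+2m_T^2)H\delta . \tag{21}
$$

We insert (20) into (10) and integrate by parts. Among the terms without $q^2$, those in $\psi^2$, $\psi\delta$ and $\Pi\delta$ cancel. In the $q^2$ bracket we use $H\Phi=\dot\psi-\Pi$ and (21). With $P=\Pi+\dot\delta=\dot s-H\Phi$, the complete scalar Lagrangian is

$$
\begin{aligned}
\frac{\mathcal L_S}{a^3}={}&\frac{\omega-6}{2}P^2+3\dot\delta^2-3m_T^2\delta^2\\
&-q^2\Big[\frac\omega2s^2-\frac{2(\mu+2m_T^2)}{\Theta}s\psi+\frac{4m_T^2-\mu}{\Theta}\psi^2\Big].
\end{aligned}\tag{22}
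$$

Together with (9), this gives the stability conditions

$$
\omega>6,\qquad \mu>0,\qquad m_T^2>0,\qquad \omega(\mu-8H_*^2)(4m_T^2-\mu)>2(\mu+2m_T^2)^2 . \tag{23}
$$

These conditions also control long wavelengths. Varying $\psi$ and $\delta$ in (22) gives

$$
\dot P+4HP=q^2\ell_1,\qquad \ddot\delta+3H\dot\delta+m_T^2\delta=bP+q^2\ell_2 ,
$$

where $b$ is a constant and $\ell_{1,2}$ are linear in $(\psi,\delta)$ with constant coefficients. Put $V=\psi/a$ and $W=(P,\delta,\dot\delta)$. At fixed $k$, these equations and (21) take the form

$$
\dot V=O(a^{-1})\,W,\qquad \dot W=\mathsf A\,W+O(a^{-1})\,(V,W).
$$

The eigenvalues of the constant matrix $\mathsf A$ are

$$
-4H,\qquad -\tfrac32H\pm\sqrt{\tfrac94H^2-m_T^2},
$$

and all have negative real part. Since $a^{-1}$ is integrable in time, Gronwall's inequality bounds $(V,W)$. Variation of constants then shows that $W$ decays exponentially and that $V$ converges.

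Hence $\Pi$, $\dot\Pi$ and $q^2\psi$ decay. So do $z$ and $B'$, which are fixed by the $\Phi$ and $\tau$ equations

$$
\mu z+2HB'=6H\Pi-\omega HP+2q^2\psi-3\mu\delta,\qquad 4Hz+B'=-3(\dot\delta+4H\delta).
$$

The quantities $q^2\psi$, $\Pi$ and $B'$ give the perturbed intrinsic and extrinsic curvature of the slices.

The fractional perturbations of the eigenvalues of $\mathbb S$ are $\delta$, $\delta+z$ and $s-\Phi+(\dot\tau-H\tau)/r$. The last one decays by (20), because $\Phi-s$ and $\dot s-Hs=P+H(\Phi-s)$ do.

The surviving part, $\psi\simeq s\simeq\Phi\simeq aV$, is at leading order a time translation by $aV/H$ combined with a time-independent shift of $\phi^0$. A similar mode is familiar from conformal rolling [20].

Finally, the tensor and vector equations approach that of an oscillator with friction $3H$ and squared mass $m_T^2$, with corrections of order $a^{-2}$. These modes decay as well.

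**Result 3.** *For $\mu\ne8H_*^2$, the de Sitter solution at $\xi_0$ is stable if and only if (23) holds. In that case, for every $k\neq0$, the linear perturbations of the eigenvalues of $\mathbb S$ and of the intrinsic and extrinsic curvature of the slices decay exponentially.*

### B. Bouncing solutions

Assume now that $\omega>6$, $\mu>0$ and $U<0$. Let the fluid satisfy $0\le p\le\rho$ and $0<c_s^2\le1$. Its density decreases from infinity to zero as $a$ grows, so $\rho(a_B)=|U|$ at a unique $a_B$.

We solve $\dot a=aH$ and the second equation of (19), with $a(0)=a_B$ and $H(0)=0$. The first equation of (19) is a first integral, so $|H|<H_*$ and the solution exists for all $t$. It has $a\ge a_B$, and $H$ increases from $-H_*$ to $H_*$. For $p=w_m\rho$,

$$
a(t)=a_B\Big[\cosh\Big(\tfrac32(1+w_m)H_*t\Big)\Big]^{\frac{2}{3(1+w_m)}} . \tag{24}
$$

Because $a\ge a_B$, the derivatives of all coordinates are bounded along any affinely parametrized geodesic. The spacetime is therefore geodesically complete.

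**Stability.** Define

$$
\lambda=\frac\nu\mu,\qquad \varepsilon=\frac{\omega H_*^2}{\mu}.
$$

From (19) and $\rho\le|U|$,

$$
\eta=\varepsilon\Big(1-\frac{\rho-p}{2|U|}\Big)\in\Big[\frac\varepsilon2,\varepsilon\Big]. \tag{25}
$$

Thus $r>1$, and the fiducial metric never degenerates. Equations (7), (8), (14) and (19) give

$$
m_T^2=\mu(1+\lambda\eta),\qquad \Gamma=-\mu\,[3+2(\lambda+2)\eta],
$$

$$
\frac{G}{\mu^2}=\frac34+\lambda\eta-\frac{6\eta}{\omega}+\frac{(12+8\eta)H^2}{\mu}.
$$

Consequently

$$
\frac{2\omega G-\Gamma^2}{\mu^2}=d(\eta)+\frac{8\omega(3+2\eta)H^2}{\mu}, \tag{26}
$$

where

$$
d(\eta)=\tfrac12(\omega-6)(3+4\lambda\eta)-36\eta-4(\lambda+2)^2\eta^2 . \tag{27}
$$

Suppose that $d(\varepsilon)>0$. The function $d$ is concave and $d(0)>0$, so it has a positive minimum on $[0,\varepsilon]$. The gradient condition therefore holds at all times. Positivity of $d$ also requires $3+4\lambda\eta>0$, which gives $m_T^2>\mu/4$.

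It remains to check $\Theta$. The identity

$$
\tfrac12(\omega-8\varepsilon)(3+4\lambda\varepsilon)=d(\varepsilon)+24\varepsilon+16\varepsilon^2+(3+2\lambda\varepsilon)^2
$$

shows that $\omega>8\varepsilon$. Hence $\Theta\ge\mu-8H_*^2>0$. All the inequalities (15) hold uniformly for $t\in\mathbb R$, and their late-time limit is (23).

The condition $d(\varepsilon)>0$ cannot be weakened within this class of fluids. For $p=\rho$ we have $\eta\equiv\varepsilon$, and (26) equals $d(\varepsilon)$ at the bounce.

**Nearby solutions.** The choice $C=0$ is not essential. Since $F_\sigma(\xi_0)\neq0$, for small $C$ the equation $F(\xi)=C/a^4$ has a solution $\xi(a)$ near $\xi_0$ for all $a\ge a_B/2$. The Friedmann equation becomes

$$
H^2=\mathcal V_C(a)\equiv-\frac{\rho+U(\xi)}{3\,[\Omega_\sigma(\xi)-1]} .
$$

As $C\to0$, both $\mathcal V_C$ and its derivative with respect to $\ln a$ converge uniformly on this range. So $\mathcal V_C$ has one simple zero near $a_B$, is positive beyond it, and tends to $H_*^2$. This again gives a complete bounce, with $r$ determined by the first equation of (5). The dilaton equation holds for $H\ne0$, and at the bounce by continuity.

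By (6), $\dot\sigma/H$ and $\kappa/H$ are smooth functions of $\xi$. Therefore $r$, $\Theta$ and every quantity in (15) are continuous functions of $(\xi,H^2,\dot H,h)$. The uniform inequalities thus persist for small $C$. They also persist under small changes of the couplings, because $\xi_0$ is a simple root. In particular, the de Sitter solution attracts an open set of FLRW data.

**Propagation speeds.** Return to $C=0$. Here $r>1$ and $Q_\sigma=-2\mu(\lambda+2)$, so (18) requires $\lambda=-2$. For this value, $d(\varepsilon)>0$ is equivalent to

$$
\varepsilon<\frac{3(\omega-6)}{8(\omega+3)} . \tag{28}
$$

Then $\eta<3/8$. Using (14), (19) and $\dot H>0$, we find

$$
\tfrac34\mu^2-G=\mu\Big[(2\omega-6-8\eta)H^2+\tfrac23(\omega+3)\dot H\Big]>0,
$$

$$
c_V^2=\big(1+\tfrac\eta2\big)(1-2\eta)<1 .
$$

The tensors and one scalar are luminal. The vectors and the second scalar are strictly subluminal, and the fluid mode has speed $c_s$.

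**Result 4.** *Let $\omega>6$, and let $F$ have a positive root at which $\mu>0$, $U<0$ and $d(\varepsilon)>0$. For every fluid with $0\le p\le\rho$ and $0<c_s^2\le1$, and all sufficiently small $|C|$, there is a geodesically complete flat bounce that is stable at all times and tends to the attractor of Result 3. For $C=0$, it has no superluminal mode if and only if $\lambda=-2$.*

## V. Constraints on the parameters

We now show that these hypotheses can be met in the model (2). The root $\xi=1$ has $U=0$. The other non-zero roots of $F$ can be parametrized by $\xi_0$ and a number $y$, through

$$
\alpha_3=\frac{4y}{3(\xi_0-1)},\qquad \alpha_4=\frac{y-1}{(\xi_0-1)^2}. \tag{29}
$$

Substitution in (3) gives

$$
U=m^2(\xi_0-1)^2(y-3),\qquad \mu=m^2\xi_0^2(y-2),\qquad \lambda=\frac{1}{y-2}\Big[y-1+\frac{2y-3}{\xi_0-1}\Big]. \tag{30}
$$

The conditions $\mu>0$ and $U<0$ are thus equivalent to $2<y<3$. Since $\alpha_4/\alpha_3^2=9(y-1)/(16y^2)$, this corresponds to

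$$
\frac{\alpha_3^2}{8}<\alpha_4<\frac{9\alpha_3^2}{64}. \tag{31}
$$

This window lies just above the range $0<\alpha_4<\alpha_3^2/8$ used in [5,6,9]. Within it,

$$
\varepsilon=\frac{2\omega}{\omega-6}\,\frac{(\xi_0-1)^2}{\xi_0^2}\,\frac{3-y}{y-2}. \tag{32}
$$

As $y\to3^-$ at fixed $\xi_0$, $\varepsilon$ tends to zero while $\lambda$ stays finite. Hence $d(\varepsilon)>0$ on a non-empty open set of $(\alpha_3,\alpha_4)$, for every $\omega>6$ and every $m>0$.

The condition $\lambda=-2$ selects the curve

$$
\xi_0=\frac{y-2}{3y-5},\qquad \varepsilon=\frac{2\omega}{\omega-6}\,\frac{(2y-3)^2(3-y)}{(y-2)^3}. \tag{33}
$$

Here $\xi_0>0$, and (28) holds for $y$ close enough to 3. For example, $\omega=42$ and $y=2.99$ give $\xi_0=99/397$, $\alpha_3\simeq-5.311$ and $\alpha_4\simeq3.532$. Then $\varepsilon\simeq0.214$, below the bound $0.3$ set by (28).

Table I collects the outcome.

| Solution | Parameters | Perturbations |
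|---|---|---|
| Approach to $B$ of [6] | $\omega<2/3$ | Ghost |
| Approach to $D$, $G_\pm$ of [6] | $\omega<6$ | Ghost |
| Bounce and turnaround of [6] | $\Omega_\sigma<1$ | Ghost |
| de Sitter at $\xi_0$, with $\mu\ne8H_*^2$ | $\omega>6$, $2<y<3$ | Stable exactly when (23) holds |
| Bounce of Section IV B | also $d(\varepsilon)>0$ | Stable at all times |
| The same bounce with $C=0$ | also (33) | Stable, no superluminal mode |

*Table I. Stability of the cosmological solutions of the model (2).*

## VI. Conclusions

In a slicing that is regular at a bounce, the scalar action of quasi-dilaton massive gravity has a kinetic matrix independent of wavelength. This gave the exact stability conditions (15) in the presence of matter. They rule out the cosmological histories of [6], but they also show that the original theory has a stable self-accelerating attractor. The attractor is reached through a complete flat bounce that is stable at all times. On a curve in the $(\alpha_3,\alpha_4)$ plane the bounce has no superluminal mode, which settles for these backgrounds the question of superluminality raised at the end of [6].

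These solutions are not models of the observed thermal history. Matter lowers $H^2$ in (19), and Result 2 bounds the density on every stable flat FLRW branch. Our statements are also classical and linear. We have not treated the non-linear growth of perturbations during the contraction, nor the sensitivity to higher-derivative operators discussed in [9].

## Appendix: The quadratic action

**a. Scalar modes.** Write $N=1+\Phi$, $A=\ln a+\psi$, $\phi^0=T(t,x)$ and $\phi^1=Z=x+\zeta$. The matrix $\mathbb S$ has two transverse eigenvalues $\xi e^\delta$ and a $2\times2$ block.

For a $2\times2$ matrix, $(\mathrm{tr}\sqrt M)^2=\mathrm{tr}M+2\sqrt{\det M}$. With $D_t=N^{-1}(\partial_t-B\partial_x)$ and $D_x=e^{-A}\partial_x$, the block therefore has

$$
\mathrm{tr}=e^\sigma\sqrt{(D_tT+D_xZ)^2-(D_xT+D_tZ)^2},\qquad \det=e^{2\sigma}(D_tT\,D_xZ-D_xT\,D_tZ).
$$

The mass term is then exactly

$$
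\mathcal L_{\rm mass}=-e^{3A}\Big\{N(U-\mu)+\mu\sqrt{[e^A(\dot T-BT')+NZ']^2-w^2}+e^AQ\,(\dot TZ'-T'\dot Z)\Big\}.
$$

Here $w=NT'+e^A(\dot Z-BZ')$, and $U$, $\mu$, $Q$ are evaluated at $\xi e^\delta$. To second order this is

$$
-e^{3A}\big[N(U+\mu z)+e^A\dot T(F+Qz)\big]+a^4(\mu B+Q\dot\zeta)T'+\frac{a^3\mu w^2}{2(1+r)} .
$$

We expand the functions and integrate by parts, using $\partial_t(a^4Q)=-a^4\mu\kappa$. The quadratic part is

$$
\begin{aligned}
\frac{\mathcal L_{\rm mass}}{a^3}={}&-\tfrac92U\psi^2-3U\Phi\psi-3\mu(\Phi+3\psi)\delta-\tfrac32\mu_\sigma\delta^2\\
&-r\big(8F\psi^2+4F_\sigma\psi\delta+\tfrac12F_{\sigma\sigma}\delta^2\big)+\tau(\dot\Delta+4H\Delta)-\mu\tau B'\\
&-z\big[\mu\Phi+\mu\kappa\tau+\Gamma\delta+(3\mu+4rQ)\psi\big]+\frac{\mu w^2}{2(1+r)} .
\end{aligned}
$$

The fluid Lagrangian is $\sqrt{-g}\,p(Y)$, with $Y=\sqrt{-(\partial\varphi)^2}$. On the background, $h=Yp_{,Y}$, $c_s^2=p_{,Y}/(Yp_{,YY})$ and $\dot Y=-3Hc_s^2Y$. The remaining quadratic terms are

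$$
\begin{aligned}
\frac{\mathcal L_{\rm EH}}{a^3}&=-3\Pi^2+2B'\Pi+9H^2\Phi\psi+\tfrac92(2\dot H+3H^2)\psi^2+q^2(\psi^2+2\Phi\psi),\\
\frac{\mathcal L_\sigma}{a^3}&=\tfrac\omega2\big[(\dot s-\dot\sigma\Phi)^2-q^2s^2\big]+\omega\dot\sigma B's+3\omega\psi\big(\dot\sigma\dot s-\tfrac12\dot\sigma^2\Phi\big)+\tfrac94\omega\dot\sigma^2\psi^2,\\
\frac{\mathcal L_m}{a^3}&=\frac{h}{2c_s^2}(\hat\chi-\Phi)^2-\tfrac h2q^2\chi^2+hB'\chi+3\psi(h\hat\chi-\rho\Phi)+\tfrac92p\,\psi^2 .
\end{aligned}
$$

In the sum, the combination $(9H^2-\tfrac32\omega\dot\sigma^2-3U-3\rho)\Phi\psi$ vanishes by (4). The $\psi^2$ terms simplify by (4) and (5), and the coefficient of $z$ simplifies by (8). The result is (10).

**b. Tensor and vector modes.** We leave $\phi^a$, $\sigma$, $\varphi$ and the lapse unperturbed. We take $g_{ij}=a^2(e^\gamma)_{ij}$ with traceless $\gamma$, and a transverse shift $N^i$. The dilaton and fluid terms are then unchanged.

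To second order, $e_1(e^{-\gamma/2})=e_2(e^{-\gamma/2})=3+\gamma_{ij}^2/8$ and $e_3(e^{-\gamma/2})=1$. The shift enters the mass term through $w^2=a^2N^iN^i$. Hence

$$
\frac{\mathcal L}{a^3}=\frac18\big(\dot\gamma_{ij}-\partial_iN^j-\partial_jN^i\big)^2-\frac{q^2}{8}\big(\gamma^{TT}_{ij}\big)^2-\frac{m_T^2}{8}\gamma_{ij}^2+\frac{\mu a^2N^iN^i}{2(1+r)} .
$$

The transverse traceless part gives $\mathcal L_T$. Setting $\gamma_{ij}=\partial_iE_j+\partial_jE_i$ with transverse $E_i$, and eliminating $N^i$, gives $\mathcal L_V$.
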